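\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}

\begin{document}

\title[The symplectic cone of sphere bundles]{On the Symplectic Cone of Sphere Bundles over the Projective Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

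\begin{abstract}
We determine the symplectic cone of the six-manifold $\PP(E)$, for every
complex rank two bundle $E$ over $\CP^2$ with $c_1^2-4c_2\geq 0$. The cone
consists of the cohomology classes of those symplectic forms which can be
deformed to a K\"ahler form on $\PP(E)$. We first construct symplectic forms
by twisting a connection along two Lagrangian tori, an operation which
increases $c_1^2-4c_2$ without changing the areas of the fiber and the base.
We then compute the Gromov--Witten invariants which show that no other class
occurs. Apart from three Fano threefolds, the answer does not depend on $E$,
and one edge of the cone is the anticanonical ray. In particular, there are
simply connected six-manifolds with $c_1^3$ arbitrarily large whose first
Chern class is a limit of symplectic classes.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

One of the first questions to ask about a closed symplectic manifold is how
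far the cohomology class of its form can be moved by deformation. The classes
which are reached in this way make up an open cone, which we call the
\emph{symplectic cone}. Two restrictions are always present: the volume must
stay positive, and so must the area of each homology class with a nonzero
Gromov--Witten invariant. For four-manifolds with $b^+=1$, the work of Li and
Liu \cite{LL} shows that restrictions of this kind decide which classes are
symplectic. Their method relies on Seiberg--Witten theory, and it is not
available in higher dimensions. The purpose of this paper is to find the cone
for an infinite family of rational threefolds.

The threefolds are the projectivizations $\PP(E)$ of rank two bundles over
$\CP^2$. As smooth sphere bundles they are classified by the integer
$p=c_1(E)^2-4c_2(E)$, which may be any integer congruent to $0$ or $1$ modulo
$4$, and we denote them by $X_p$. The space $H^2(X_p;\R)$ has a basis
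consisting of the hyperplane class $H$ and the Euler class $\xi$ of the
vertical tangent bundle, and $c_1(X_p)=\xi+3H$. We call a symplectic form on
$X_p$ \emph{standard} if a path of symplectic forms joins it to a K\"ahler
form on $\PP(E)$, and we write $\mathcal{C}(X_p)$ for the set of classes of
standard forms.

These manifolds have already served to compare symplectic and K\"ahler
geometry. Goertsches, Konstantis and Zoller \cite{GKZ} showed that Tolman's
example \cite{To} of a Hamiltonian torus action with no invariant K\"ahler
structure is diffeomorphic to one of them, namely $X_5$. Lindsay and Panov
\cite{LP} then proved that some of Tolman's symplectic forms are not K\"ahler
for any complex structure. That is the closest earlier work known to us, and
it concerns a single bundle. For large $p$, the Hodge index theorem confines
every K\"ahler class $\xi+hH$ to the range $h^2>p$, and as far as we know the
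cone $\mathcal{C}(X_p)$ has not been determined for any $p>9$.

Section \ref{sec_bundles} reduces the construction of standard forms to an
inequality for the curvature of an $SO(3)$-connection. This is the classical
coupling construction of Sternberg and Weinstein \cite{We, GLS}, which
Reznikov \cite{Re} and Fine and Panov \cite{FP1} applied to sphere bundles
over four-manifolds.

In Section \ref{sec_twist} we describe the operation on which the paper
rests. Curvature which is concentrated along a Lagrangian torus has no effect
on the inequality, however large it is. Two such tori contribute to $p$ at
their intersection points, and in $\CP^2$ these contributions would normally
cancel. If the axis of the curvature is reversed around a suitable loop, then
they all become positive. We call such a configuration a \emph{twisted pair}.
In Section \ref{sec_plane} we construct a twisted pair which occupies as
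little room as possible, and obtain the following result.

\begin{theorem}\label{thm_existence}
Let $p\geq 5$. For every real number $h>3$, the class $\xi+hH$ on $X_p$
contains a standard symplectic form.
\end{theorem}

Section \ref{sec_GW} deals with the opposite inequality. The idea of bounding
the size of the fiber by holomorphic curves is due to Polterovich \cite{Po}.
Here we compute the invariant of the primitive curve class on which $c_1$
vanishes, using the associativity of the quantum product. Together with
Theorem \ref{thm_existence}, this gives the whole cone.

\begin{theorem}\label{thm_cone}
For every $p\geq 0$ we have
$$\mathcal{C}(X_p)=\{a\xi+hH \mid a>0,\ h>t_p\,a\},$$
where $t_0=0$, $t_1=1$, $t_4=2$, and $t_p=3$ for all $p\geq 5$.
\end{theorem}

So the K\"ahler classes fill a smaller and smaller part of the cone as $p$
grows, while the cone itself does not move.

\begin{corollary}\label{cor_main}
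\begin{enumerate}
\item For every $p\geq0$, the class $c_1(X_p)$ is a limit of classes of
standard symplectic forms, and $c_1(X_p)^3=54+2p$.
\item If $3<h\leq\sqrt p$, then $\xi+hH$ contains a standard symplectic form,
but it is not a K\"ahler class for any complex structure on $X_p$. For
$h=\sqrt p$ this form fails the hard Lefschetz property.
\end{enumerate}
\end{corollary}

Smooth projective threefolds with $c_1^3>0$ for which $c_1$ is a limit of
K\"ahler classes are the weak Fano threefolds, and they form a bounded family
\cite{KMMT}. By part (1), the symplectic analogue of this theorem is false.
Earlier examples of K\"ahler forms which deform to symplectic forms without
the hard Lefschetz property were given by Cho \cite{Ch}; those in part (2)
live on rational threefolds with $b_2=2$.

Two questions are left open by our method. The first is the well-known one of
whether a closed symplectic six-manifold with $[\omega]=c_1$ must be
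diffeomorphic to a Fano threefold; see \cite{FP2} for counterexamples in
higher dimensions. Our forms come arbitrarily close to this condition, but for
$p\geq5$ Theorem \ref{thm_cone} shows that they cannot be deformed to satisfy
it. The second is the case $p<0$. The calculation in Section \ref{sec_GW}
remains valid there, but for $p<-27$ the volume gives a stronger restriction,
and we do not know whether it is the only one.

\section{Sphere bundles and positive connections}\label{sec_bundles}

In this section we fix our notation, and recall how a connection gives rise
to a symplectic form.

\subsection{Coupling forms}
Let $B$ be a closed oriented four-manifold and $V$ an oriented Euclidean
vector bundle of rank three over $B$. We write $\pi\colon S(V)\to B$ for its
unit sphere bundle, $\xi$ for the Euler class of the vertical tangent bundle,
and $p(V)$ for the first Pontryagin number of $V$.

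The cross product identifies $\mathfrak{so}(V)$ with $V$, so the curvature of
a metric connection $\nabla$ is a two-form $F$ with values in $V$. We
normalize it as follows. If $V=\R e\oplus L$, where $e$ is a parallel unit
section and $L$ is a Hermitian line bundle with Chern form $F_L$, then
$F=F_L\,e$. With this convention, the Chern--Weil formula reads
\begin{equation}\label{eq_CW}
p(V)=\int_B\langle F\wedge F\rangle .
\end{equation}

\begin{definition}\label{def_positive}
Let $\omega$ be a symplectic form on $B$. The connection $\nabla$ is
\emph{$\omega$-positive} if
$$\big(\omega+\langle\mu,F\rangle\big)^2>0$$
at every point $b\in B$, for all $\mu\in V_b$ with $|\mu|\leq1$. A unitary
connection on a line bundle $L$ is called $\omega$-positive if the induced
connection on $\R\oplus L$ is so. This means that $(\omega+tF_L)^2>0$ for
$|t|\leq1$.
\end{definition}

The vertical tangent space at $\mu\in S(V)$ is the plane $\mu^\perp$, and it
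inherits a connection from $\pi^*V$ by orthogonal projection. The Chern form
$\Omega_\nabla$ of this connection is called the \emph{coupling form}. It is
closed and represents $\xi$. By the Gauss equation, the vertical and
horizontal subspaces are orthogonal for $\Omega_\nabla$. On the former it is
the round area form of total area $2$, and on the latter it is
$\langle\mu,F\rangle$; compare \cite{GLS, FP1}. Hence
$\Omega_\nabla+\pi^*\omega$ is symplectic whenever $\nabla$ is
$\omega$-positive.

\subsection{The manifolds $X_p$}
Now let $B=\CP^2$, and let $\FS$ be the Fubini--Study form for which a line
has area $1$. By the theorem of Dold and Whitney \cite{DW}, the bundle $V$ is
determined by $p=p(V)$. This number is congruent to $0$ modulo $4$ if
$w_2(V)=0$, and to $1$ otherwise. If $V=\mathfrak{su}(E)$, then $S(V)=\PP(E)$
and $p=c_1(E)^2-4c_2(E)$. Every $V$ arises in this way from a holomorphic
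bundle $E$, by a theorem of Schwarzenberger \cite{Sc}. We put $X_p=S(V)$.
Since $\pi^*V$ is the sum of a trivial line and the vertical tangent bundle,
we have
\begin{equation}\label{eq_ring}
H^*(X_p;\Q)=\Q[H,\xi]\big/\langle H^3,\ \xi^2-pH^2\rangle,\qquad
\int_{X_p}\xi H^2=2,
\end{equation}
and $\xi\equiv pH$ modulo $2$.

For large $s$, the form $\Omega_\nabla+s\pi^*\FS$ is symplectic. Its
deformation class is independent of $\nabla$, because the connections form an
affine space. If $\nabla$ comes from the Chern connection of a holomorphic
bundle $E$, then this form is K\"ahler for large $s$. So its deformation class
consists of the standard forms, and it does not depend on the holomorphic
structure of $E$.

\begin{lemma}\label{lem_standard}
Let $\omega$ be a K\"ahler form on $\CP^2$ in the class $hH$. If $V$ has an
$\omega$-positive connection, then $\xi+hH\in\mathcal{C}(X_{p(V)})$.
\end{lemma}
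\begin{proof}
An $\omega$-positive connection $\nabla$ is also $s\omega$-positive for
$s\geq1$, so the forms $\Omega_\nabla+s\pi^*\omega$ are all symplectic. Once
$s$ is large, we may move $\omega$ to $\FS$ along a segment of K\"ahler forms.
\end{proof}

\begin{example}\label{ex_split}
For $k\geq0$, the bundle $\OO(k)$ has a connection with Chern form $k\FS$,
which is $h\FS$-positive when $h>k$. Hence $\xi+hH\in\mathcal{C}(X_{k^2})$ for
all $h>k$.
\end{example}

\section{Twisting along Lagrangian tori}\label{sec_twist}

Throughout this section, $(B,\omega)$ is a closed symplectic four-manifold and
$L$ is a Hermitian line bundle over $B$ with an $\omega$-positive connection.

\begin{definition}\label{def_pair}
A \emph{twisted pair} for $L$ consists of two embedded Lagrangian tori
$T_1,T_2\subset B$ and parallel unit sections $e_i$ of $L|_{T_i}$, such that:
\begin{enumerate}
\item the tori meet transversally in exactly two points $P$ and $P'$, and the
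two intersection signs are opposite,
\item $e_1(P)=e_2(P)$ and $e_1(P')=-e_2(P')$.
\end{enumerate}
\end{definition}

The first step is to make the connection flat around the tori.

\begin{lemma}\label{lem_flat}
Given a twisted pair, there is another $\omega$-positive connection on $L$ for
which each $e_i$ extends to a parallel unit section over a neighborhood
of~$T_i$.
\end{lemma}
\begin{proof}
We use the following modification several times. Let $Z\subset B$ be a point
or a closed surface, and let $r$ be the distance from $Z$. Let $e$ be a unit
section of $L$ near $Z$, and write $\nabla e=-2\pi i\lambda\,e$, so that
$F_L=d\lambda$. Suppose that $\lambda$ vanishes at every point of $Z$. Then
$|\lambda|\leq Kr$ for some constant $K$. Given $\varepsilon>0$ and any small
$r_0>0$, choose a function $\chi(r)$ with values in $[0,1]$ which is $0$ near
$r=0$, is $1$ for $r\geq r_0$, and satisfies $|\chi'(r)|\leq\varepsilon/r$.
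This is possible because $\int_0^{r_0}dr/r$ diverges. If we replace $\lambda$
by $\chi\lambda$, then $e$ becomes parallel near $Z$, and the Chern form
becomes
$$\chi F_L+d\chi\wedge\lambda .$$
The forms $\omega+t\chi F_L$ with $|t|\leq1$ take values in a compact set of
forms of positive square, which does not depend on $\chi$. The last term has
norm at most $K\varepsilon$. So the new connection is $\omega$-positive when
$\varepsilon$ is small.

First take $Z=P$. Choose coordinates centered at $P$ in which $T_1$ and $T_2$
are coordinate planes, and define $e$ by parallel transport of $e_1(P)$ along
rays. Then $\lambda$ vanishes at $P$. Moreover $e=\pm e_i$ on $T_i$, so the
pullback of $\lambda$ to $T_i$ is zero. Hence $e_1$ and $e_2$ are still
parallel along the tori after the modification. Do the same at $P'$. Now the
connection is flat on balls around $P$ and $P'$.

Next take $Z=T_1$, and define $e$ by parallel transport of $e_1$ along normal
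rays. Then $\lambda$ vanishes at every point of $T_1$, and it vanishes
identically on smaller balls around $P$ and $P'$. Choose $r_0$ so small that
the tube $\{r\leq r_0\}$ meets $T_2$ only inside these smaller balls. Then the
modification does not change the connection near $T_2$. Finally, repeat this
step with the roles of $T_1$ and $T_2$ exchanged.
\end{proof}

The next proof uses the familiar fact that a Lagrangian torus has a
neighborhood fibered by Lagrangian tori, which also underlies Luttinger
surgery \cite{Lu}.

\begin{proposition}\label{prop_twist}
Suppose that $L$ has a twisted pair. Then for every integer $n\geq0$ there is
an oriented Euclidean bundle $V$ of rank three over $B$, with an
$\omega$-positive connection, such that
$$p(V)=c_1(L)^2+4n.$$
\end{proposition}
\begin{proof}
We use the connection of Lemma \ref{lem_flat}. By Weinstein's Lagrangian
neighborhood theorem, each $T_i$ has a neighborhood $U_i$ with a submersion
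$\varphi_i\colon U_i\to\R^2$ whose fibers are Lagrangian tori, and with
$\varphi_i^{-1}(0)=T_i$. The map $(\varphi_1,\varphi_2)$ is a local
diffeomorphism at $P$ and at $P'$, and its Jacobians there have opposite
signs. After composing $\varphi_2$ with a reflection if necessary, the sign at
$P$ is positive. We shrink the $U_i$ so that $e_i$ is parallel on $U_i$, and
so that $U_1\cap U_2$ lies in two small balls around $P$ and $P'$. We may then
assume that $e_1=e_2$ on the first ball and $e_1=-e_2$ on the second, and that
$(\varphi_1,\varphi_2)$ embeds each ball in $\R^4$.

Let $\rho$ be a nonnegative two-form on $\R^2$ with integral $1$, supported in
a sufficiently small disk around $0$. Put $\theta_i=\varphi_i^*\rho$, extended
by zero to $B$. Since the fibers of $\varphi_i$ are Lagrangian, we have
\begin{equation}\label{eq_null}
\theta_i\wedge\theta_i=0,\qquad \theta_i\wedge\omega=0.
\end{equation}
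The form $\theta_1\wedge\theta_2$ is nonnegative with integral $1$ near $P$,
and nonpositive with integral $-1$ near $P'$. Therefore
\begin{equation}\label{eq_sign}
\langle e_1,e_2\rangle\,\theta_1\wedge\theta_2\geq0,\qquad
\int_B\langle e_1,e_2\rangle\,\theta_1\wedge\theta_2=2.
\end{equation}

Put $n_1=1$ and $n_2=n$. The line bundle of degree $n_i$ over
$S^2=\R^2\cup\{\infty\}$ has a connection with Chern form $n_i\rho$, and it
has a parallel unit section outside the small disk. Let $N_i$ be its pullback
to $U_i$. It has Chern form $n_i\theta_i$, and it is trivialized, together
with its connection, outside a compact subset of $U_i$.

We start from the bundle $\R e_0\oplus L$. Over $U_1$ it splits, with its
connection, as $\R e_1\oplus e_1^\perp$, and the oriented plane bundle
$e_1^\perp$ is a Hermitian line bundle. We replace $e_1^\perp$ by
$e_1^\perp\otimes N_1$, and use the trivialization of $N_1$ to glue the result
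to the old bundle over the rest of $B$. This adds $n_1\theta_1e_1$ to the
curvature. Since $e_2=\pm e_1$ on $U_1\cap U_2$, the section $e_2$ is still a
parallel unit section of the new bundle over $U_2$. So we may replace
$e_2^\perp$ by $e_2^\perp\otimes N_2$ in the same way. The resulting bundle
$V$ has curvature
$$F=F_L\,e_0+\theta_1e_1+n\,\theta_2e_2,$$
where the first term vanishes on $U_1\cup U_2$ and the other two vanish
elsewhere.

Outside $U_1\cup U_2$ the connection is unchanged. On $U_1\cup U_2$, equations
\eqref{eq_null} and \eqref{eq_sign} give
$$\big(\omega+\langle\mu,F\rangle\big)^2
=\omega^2+2n\langle\mu,e_1\rangle^2\langle e_1,e_2\rangle\,
\theta_1\wedge\theta_2>0 .$$
Hence the connection is $\omega$-positive. Finally \eqref{eq_CW} gives
$$p(V)=\int_BF_L\wedge F_L
+2n\int_B\langle e_1,e_2\rangle\,\theta_1\wedge\theta_2=c_1(L)^2+4n. \qedhere$$
\end{proof}

\section{A twisted pair in the projective plane}\label{sec_plane}

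We now construct twisted pairs for $\OO(1)$ and $\OO(2)$. We look for two
K\"ahler forms $\omega_+$ and $\omega_-$, which will be $\omega+F_L$ and
$\omega-F_L$, and for two tori which are Lagrangian for both. Positivity is
then automatic, and the only issue is the size of the cohomology classes of
$\omega_\pm$.

\subsection{Two tori}
Let $z=x+iy$ and $w=u+iv$ be the coordinates of $\C^2\subset\CP^2$, and fix
$0<\eta<1/10$. To \emph{round} a rectangle means to replace it by a convex
subset with smooth boundary, by changing it only within distance $\eta/2$ of
its corners. We define four disks by rounding the following rectangles:
\begin{align*}
&\text{in the $z$-plane,}& G_1&:\ [-2,0]\times[-3,3], & G_2&:\ [-4,4]\times[0,4];\\
&\text{in the $w$-plane,}& D_1&:\ [1-2\eta,4]\times[-1,2], & D_2&:\ [0,1]\times[0,1].
\end{align*}

Choose a smooth function $b(x)$ with support in $(-1,1)$ and $|b'|<2$, which
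equals $1-\eta$ near $0$, is nondecreasing for $x\leq0$, and is nonincreasing
for $x\geq0$. The diffeomorphism
$$\Psi(x,y,u,v)=\big(x,\ y-b'(x)v,\ u+b(x),\ v\big)$$
preserves $dx\wedge dy+du\wedge dv$. Let $T_1=\partial G_1\times\partial D_1$.
Let $T_2$ be obtained from $\partial G_2\times\partial D_2$ by applying $\Psi$
to the cylinder lying over the segment $[-1,1]\times\{0\}$ of $\partial G_2$.
The image of this cylinder is contained in $\Lambda\times R$, where
$$\Lambda=\{(x,-b'(x)v)\mid |x|\leq1,\ 0\leq v\leq1\},\qquad
R=[0,2]\times[0,1].$$
The set $\Lambda$ does not meet the rest of $\partial G_2$, so $T_2$ is an
embedded torus. Apart from a part of the $x$-axis, $\Lambda$ consists of two
lobes of area $1-\eta$. The left lobe lies in $G_1\setminus G_2$ and the right
lobe in $G_2\setminus G_1$; see Figure \ref{fig_tori}.

\begin{figure}
\begin{tikzpicture}[scale=0.55]
\fill[blue!25] (-1,0) .. controls (-0.7,0) and (-0.7,-1.8) .. (-0.55,-1.8)
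 .. controls (-0.4,-1.8) and (-0.4,0) .. (-0.1,0) -- cycle;
\fill[blue!25] (1,0) .. controls (0.7,0) and (0.7,1.8) .. (0.55,1.8)
 .. controls (0.4,1.8) and (0.4,0) .. (0.1,0) -- cycle;
\draw[blue, thick, rounded corners=3pt] (-4,0) rectangle (4,4);
\draw[thick, rounded corners=3pt] (-2,-3) rectangle (0,3);
\fill (-2,0) circle (0.1);
\node at (3.2,3.3) {\small $G_2$};
\node at (-1,-2.5) {\small $G_1$};
\node at (1.3,1.2) {\small $\Lambda$};
\node at (-1.45,1) {\scriptsize $O_3$};
\node at (-1.45,-1) {\scriptsize $O_4$};
\begin{scope}[xshift=6cm, yshift=-0.6cm, scale=2.2]
\fill[blue!25] (0,0) rectangle (1.85,1);
\fill[white] (0.85,0.04) rectangle (1,0.96);
\draw[blue, thick, rounded corners=2pt] (0,0) rectangle (1,1);
\draw[blue, dashed, rounded corners=2pt] (0.85,0) rectangle (1.85,1);
\draw[thick, rounded corners=3pt] (0.7,-1) rectangle (4,2);
\fill (0.7,0) circle (0.045);
\fill (0.7,1) circle (0.045);
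\node at (0.35,0.5) {\small $C$};
\node at (0.25,1.25) {\small $D_2$};
\node at (3.6,1.7) {\small $D_1$};
\node at (3,0.5) {\scriptsize $O_2$};
\node at (1.35,1.5) {\scriptsize $O_1$};
\draw[->] (1.25,1.35)--(0.93,0.7);
\end{scope}
\end{tikzpicture}
\caption{The projections of $T_1$ (black) and $T_2$ (blue) to the $z$-plane
and to the $w$-plane.}
\label{fig_tori}
\end{figure}

The curve $\partial G_1$ meets $\partial G_2\cup\Lambda$ only at $z=0$ and
$z=-2$. The part of $T_2$ over $z=0$ is the translate
$\partial D_2+(1-\eta)$, which lies in the interior of $D_1$. The part over
$z=-2$ is $\partial D_2$, which crosses $\partial D_1$ at $w=1-2\eta$ and
$w=1-2\eta+i$. So $T_1$ and $T_2$ meet transversally in two points $P$ and
$P'$. The signs are opposite, because both tori lie in $\C^2$.

Let $C=D_2\cap\{u\leq1-2\eta\}$, and let $\kappa$ be its Euclidean area. The
loop $\{-2\}\times\partial C$ consists of an arc in $T_1$ and an arc in $T_2$,
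each joining $P$ to $P'$.

We also need four open sets which are disjoint from the projections of both
tori:
\begin{itemize}
\item $O_1=(1-\eta,1)\times(\eta,1-\eta)$ in the $w$-plane. It lies in the
interior of $D_1$ and of every translate $D_2+t$ with $0\leq t\leq1-\eta$.
\item $O_2\subset D_1\setminus R$, a small disk around $w=3+i/2$.
\item $O_3\subset G_1\cap G_2$, a small disk around $z=-3/2+i$.
\item $O_4\subset G_1\setminus G_2$, a small disk around $z=-3/2-i$.
\end{itemize}
Notice that neither $O_1$ nor $O_2$ meets $C$.

\subsection{Two K\"ahler forms}
By a \emph{split form} on $\C^2$ we mean a sum $\sigma+\tau$, where $\sigma$
and $\tau$ are smooth two-forms on the $z$-plane and the $w$-plane
respectively. It is K\"ahler if both summands are positive, and its
\emph{mass} is then $\int_\C\sigma+\int_\C\tau$.

\begin{lemma}\label{lem_split}
Let $k\in\{1,2\}$ and $h>3$. If $\eta$ is small enough, then there are split
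K\"ahler forms $\omega_+^0$ and $\omega_-^0$ with the following properties.
\begin{enumerate}
\item The tori $T_1$ and $T_2$ are Lagrangian for both forms.
\item The difference $\omega_+^0-\omega_-^0=\sigma+\tau$ satisfies
$$\int_{G_1}\sigma=\int_{G_2}\sigma=0,\qquad
\int_{D_1}\tau=\int_{D_2}\tau=2k-2,\qquad \int_C\tau=1.$$
\item The mass of $\omega_\pm^0$ is less than $h\pm k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose positive forms $\sigma_0$ and $\tau_0$ such that $\sigma_0=dx\wedge dy$
near $\Lambda$ and $\tau_0=du\wedge dv$ near $R$, with
$$\int_\C\sigma_0<2,\qquad\int_\C\tau_0<2+\eta .$$
As $\eta\to0$, both of these integrals tend to $2$. The number $\kappa$ and
the four integrals $\int_{G_i}\sigma_0$ and $\int_{D_i}\tau_0$ tend to $1$.

Let $\rho_j$ be a nonnegative two-form with integral $1$ and compact support
in $O_j$. Put
$$\tau=\kappa^{-1}\tau_0+m_1\rho_1+m_2\rho_2,\qquad
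\sigma=\kappa^{-1}\sigma_0+m_3\rho_3+m_4\rho_4 .$$
Then $\int_C\tau=1$. The conditions in (2) on $D_2$, $D_1$, $G_2$ and $G_1$
determine the real numbers $m_1$, $m_2$, $m_3$ and $m_4$ in turn. As
$\eta\to0$ we have
$$m_1\to2k-3,\qquad m_2\to0,\qquad m_3\to-1,\qquad m_4\to0 .$$
Write $m_j^\pm=\max(\pm m_j,0)$, and define
$$\omega_+^0=(\kappa^{-1}+\eta)(\sigma_0+\tau_0)+\sum_jm_j^+\rho_j,\qquad
\omega_-^0=\eta(\sigma_0+\tau_0)+\sum_jm_j^-\rho_j .$$
These are split K\"ahler forms, and (2) holds. Their masses tend to
$4+(k-1)=3+k$ and $1+(2-k)=3-k$ respectively, which gives (3).

A split form vanishes on any product of two curves. So for (1) it remains to
consider the cylinder to which $\Psi$ was applied. There every $\rho_j$
vanishes, and $\sigma_0+\tau_0$ is the standard form, which $\Psi$ preserves.
\end{proof}

\begin{lemma}\label{lem_extend}
Let $\sigma+\tau$ be a split K\"ahler form of mass less than $A$, and let
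$\Pi\subset\C^2$ be a closed polydisk. Then there is a K\"ahler form on
$\CP^2$ in the class $AH$ which agrees with $\sigma+\tau$ on $\Pi$.
\end{lemma}
\begin{proof}
Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. By changing $\sigma$ and
$\tau$ far from the origin, we may assume that they extend to positive forms
on $\CP^1$, with integrals $A_1$ and $A_2$ such that $A_1+A_2<A$. Then
$\sigma+\tau=dd^c\psi_1$, where $\psi_1$ is smooth on $\C^2$ and differs by a
bounded function from
$$A_1\log(1+|z|^2)+A_2\log(1+|w|^2).$$
Let $\psi_2=A\log(1+|z|^2+|w|^2)-K$, where the constant $K$ is so large that
$\psi_1>\psi_2+1$ near $\Pi$. Since $A_1+A_2<A$, we have $\psi_2>\psi_1+1$
outside a compact set. A regularized maximum $\psi$ of $\psi_1$ and $\psi_2$
is smooth and strictly plurisubharmonic, and it equals $\max(\psi_1,\psi_2)$
wherever $|\psi_1-\psi_2|\geq1$; see \cite[Chapter I, \S5.E]{De}. So
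$dd^c\psi$ agrees with $\sigma+\tau$ on $\Pi$ and with $A\FS$ outside a
compact set. It therefore extends to a K\"ahler form on $\CP^2$, for which the
line at infinity has area $A$.
\end{proof}

These two lemmas supply the data required by Proposition \ref{prop_twist}.

\begin{proof}[Proof of Theorem \ref{thm_existence}]
Write $p=k^2+4n$ with $k\in\{1,2\}$ and $n\geq1$, and take the forms
$\omega^0_\pm$ of Lemma \ref{lem_split}. Let $\Pi$ be a polydisk containing
both tori. By Lemma \ref{lem_extend}, there are K\"ahler forms $\omega_\pm$ on
$\CP^2$ in the classes $(h\pm k)H$ which agree with $\omega_\pm^0$ on $\Pi$.
Put $\omega=\frac12(\omega_++\omega_-)$, which is a K\"ahler form in the class
$hH$. Give $L=\OO(k)$ a unitary connection with Chern form
$F_L=\frac12(\omega_+-\omega_-)$. For $|t|\leq1$, the form $\omega+tF_L$ is a
convex combination of $\omega_+$ and $\omega_-$. Hence it is K\"ahler, and the
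connection is $\omega$-positive.

The tori are Lagrangian for $\omega$, and $L$ is flat on each of them. The
holonomy of $L$ around a loop in $\Pi$ is
$\exp\big(\pi i\int(\sigma+\tau)\big)$, where the integral is taken over a
surface in $\Pi$ bounded by the loop. This integral depends only on the two
projections of the loop. The group $\pi_1(T_i)$ has two generators. One
projects to a point and to $\partial D_i$. The other projects to
$\partial G_i$ and into a straight line in the $w$-plane; for $T_2$ we take
the loop obtained from $\partial G_2\times\{1/2\}$, along which $v=0$. By
Lemma \ref{lem_split}(2) all four integrals are even, so there are parallel
unit sections $e_i$ of $L|_{T_i}$. We normalize them by $e_1(P)=e_2(P)$. The
holonomy around $\{-2\}\times\partial C$ is $-1$, and hence
$e_1(P')=-e_2(P')$.

Thus $L$ has a twisted pair. Proposition \ref{prop_twist} gives a bundle $V$
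with $p(V)=p$ and an $\omega$-positive connection, and Lemma
\ref{lem_standard} completes the proof.
\end{proof}

\section{Gromov--Witten invariants and the boundary of the cone}\label{sec_GW}

In this section $p$ may have either sign. We describe a class
$\beta\in H_2(X_p)$ by the pair $(d,m)=(H\cdot\beta,\ \xi\cdot\beta)$. Then
$m\equiv pd$ modulo $2$, and $c_1(\beta)=3d+m$. We identify rational curve
classes with their Poincar\'e duals. Let $f=(0,2)$ be the class of a fiber,
and put $s=(1,0)$. By \eqref{eq_ring},
$$H^2=f,\qquad H\xi=2s,\qquad\xi^2=pf .$$

\subsection{The associativity relation}
For $\beta\neq0$, let $\langle\gamma_1,\dots,\gamma_r\rangle_\beta$ be the
genus zero Gromov--Witten invariant of a standard form. We use the following
properties of these invariants on a closed symplectic six-manifold; see
\cite{RT} and \cite[Chapters 7 and 11]{MS}.
\begin{enumerate}
\item[(G1)] They are unchanged by deformation of the symplectic form. They may
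be computed with any tame almost complex structure $J$, and they vanish if
$\beta$ contains no $J$-holomorphic stable map. In particular, a class with a
nonzero invariant has positive area.
\item[(G2)] They vanish unless $\sum_j\deg\gamma_j=2c_1(\beta)+2r$.
\item[(G3)] They vanish if some $\gamma_j=1$. A class $\gamma_j$ of degree two
may be removed at the cost of the factor $\gamma_j\cdot\beta$.
\item[(G4)] The small quantum product $*$ on the even cohomology is
commutative and associative.
\end{enumerate}

Define an operator $M_\beta$ on $H^*(X_p;\Q)$ by
$\int M_\beta(\gamma)\,\gamma'=\langle\gamma,\gamma'\rangle_\beta$. The next
lemma contains all the geometric information that we need.

\begin{lemma}\label{lem_input}
\begin{enumerate}
\item If $d\leq0$ and $\beta\neq f$, then $M_\beta=0$. Moreover,
$$M_f(H)=0,\quad M_f(\xi)=2,\quad M_f(f)=0,\quad M_f(s)=H,\quad M_f(\pt)=f.$$
\item If $p$ is odd, then $\langle\pt,\pt\rangle_{(1,1)}=1$.
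\item If $p$ is even, then $\langle\pt,f\rangle_{(1,0)}=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we use the complex structure of $\PP(E)$. Since $\pi$ is holomorphic,
a stable map with $d\leq0$ lies in a fiber. The fibers are regular curves, and
they are parametrized by $\CP^2$. So
$\langle\gamma,\gamma'\rangle_f=\int_{\CP^2}\pi_*\gamma\cdot\pi_*\gamma'$,
which gives $M_f$. By (G2), the only other two-point invariant to consider is
$\langle\pt,\pt\rangle_{2f}$. It vanishes, because two general points lie in
different fibers.

For (2) and (3), let $\epsilon\in\{0,1\}$ be the parity of $p$, and let
$\ell\subset\CP^2$ be a line. Over a tubular neighborhood of $\ell$, the
bundle $V$ is isomorphic to $\R\oplus\OO(\epsilon)$. Choose a connection
$\nabla$ on $V$ which is induced near $\ell$ by a Chern connection of
$\OO(\epsilon)$. Let $J$ act on vertical vectors by the complex structure of
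the round sphere, and on horizontal vectors by that of $\CP^2$. Then $J$ is
tamed by $\Omega_\nabla+K\pi^*\FS$ for large $K$, and $\pi$ is holomorphic.
Near $\pi^{-1}(\ell)$, the structure $J$ is the integrable one of
$\PP(\OO\oplus\OO(\epsilon))$.

Place the two constraints over distinct points of $\ell$. A stable map with
$d=1$ which meets both of them projects onto $\ell$, so it lies in the surface
$\pi^{-1}(\ell)$. If $p$ is odd, this surface is the blow-up of $\CP^2$ at one
point, and $(1,1)$ is the class of a line. There is exactly one such curve
through two general points, and its normal bundle in $X_p$ is
$\OO(1)\oplus\OO(1)$. If $p$ is even, the surface is $\CP^1\times\CP^1$, and
$(1,0)$ is the class of a constant section. There is exactly one such curve
through a given point. It meets the given fiber, and its normal bundle is
$\OO\oplus\OO(1)$. In both cases the curve is regular, the constraints are cut
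out transversally, and $J$ is integrable near the curve. So it counts
with sign~$+1$.
\end{proof}

By (G4) we have $\int(H*\gamma)(\xi*\gamma')=\int(\xi*\gamma)(H*\gamma')$. We
take the coefficient of a class $\beta=(d,m)$ with $d>0$ in this identity, and
put $\Delta=mH-d\xi$. Using (G3) and Lemma \ref{lem_input}(1), we obtain
\begin{multline}\label{eq_WDVV}
\langle\Delta\gamma,\gamma'\rangle_\beta
-\langle\gamma,\Delta\gamma'\rangle_\beta\\
+2d\big(\langle\gamma,M_f\gamma'\rangle_{\beta-f}
-\langle M_f\gamma,\gamma'\rangle_{\beta-f}\big)
+Q_\beta(\gamma,\gamma')=0,
\end{multline}
where
$$Q_\beta(\gamma,\gamma')=\sum(d_1m_2-m_1d_2)
\int M_{\beta_1}(\gamma)\,M_{\beta_2}(\gamma').$$
The sum is over all ordered decompositions $\beta=\beta_1+\beta_2$ with
$\beta_j=(d_j,m_j)$ and $d_1,d_2>0$. In particular $Q_\beta=0$ when $d=1$. The
products with $\Delta$ are
$$\Delta H=mf-2ds,\qquad \Delta\xi=2ms-dpf,\qquad
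\Delta s=m\,\pt,\qquad\Delta f=-2d\,\pt .$$

\subsection{The class on which $c_1$ vanishes}
We now solve \eqref{eq_WDVV} in degrees $d=1$ and $d=2$.

\begin{proposition}\label{prop_GW}
\begin{enumerate}
\item If $p=1-4c$, then
$$\langle f,f\rangle_{(1,-1)}=1,\qquad
\langle\ \rangle_{(1,-3)}=\frac{c(c-1)}{2}.$$
\item If $p=-4c$, then
$$\langle f\rangle_{(1,-2)}=c,\qquad
\langle\ \rangle_{(2,-6)}=\frac{(c+1)c(c-1)(c-2)(c-3)}{120}.$$
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\beta=(d,m)$ be $(1,-1)$ in case (1), and $(2,-4)$ in case (2). Then
$c_1(\beta)=2$, and the class $\beta-f$ is $(d,-3d)$. We abbreviate
\begin{gather*}
I_{ss}=\langle s,s\rangle_\beta,\quad I_{sf}=\langle s,f\rangle_\beta,\quad
I_{ff}=\langle f,f\rangle_\beta,\quad I_{\pt}=\langle\pt\rangle_\beta,\\
N=\langle\ \rangle_{\beta-f},\qquad W=\langle\pt,\pt\rangle_{\beta+f}.
\end{gather*}
In case (2), a class with $d=1$ has odd $c_1$, so its invariants vanish unless
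$c_1\geq1$. The only decomposition of $\beta$ which can contribute to
$Q_\beta$ is therefore $(1,-2)+(1,-2)$, whose coefficient is zero. So
$Q_\beta=0$ in both cases. Applying \eqref{eq_WDVV} to $\beta$ and the pairs
$(H,f)$, $(\xi,f)$, $(H,s)$ and $(\xi,s)$, we get
\begin{equation}\label{eq_system}
\begin{aligned}
mI_{ff}-2dI_{sf}+2d^2I_{\pt}&=0,\\
2mI_{sf}-dpI_{ff}+2dmI_{\pt}&=0,\\
mI_{sf}-2dI_{ss}-mdI_{\pt}+2d^3N&=0,\\
2mI_{ss}-dpI_{sf}-m^2I_{\pt}-6d^3N&=0.
\end{aligned}
\end{equation}

Suppose that $p=1-4c$. The first two equations give $I_{\pt}=cI_{ff}$ and
$I_{sf}=(c-\frac12)I_{ff}$. Subtracting the fourth from the third gives
$$8N=(1-p)I_{sf}-2I_{\pt}=4c(c-1)I_{ff}.$$
For the class $\beta+f$ and the pair $(f,\pt)$, equation \eqref{eq_WDVV} reads
$-2W+2I_{ff}=0$. Since $W=1$ by Lemma \ref{lem_input}(2), part (1) follows.

Now suppose that $p=-4c$. The first two equations of \eqref{eq_system} give
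$I_{\pt}=\frac{c+1}{4}I_{ff}$ and $I_{sf}=\frac{c-1}{2}I_{ff}$. The third
gives $I_{ss}=I_{ff}+4N$, and then the fourth gives
\begin{equation}\label{eq_N}
N=\frac{(c+1)(c-3)}{20}\,I_{ff}.
\end{equation}
To find $I_{ff}$ we need the invariants with $d=1$. Let $\alpha=(1,-2)=s-f$.
We apply \eqref{eq_WDVV} to $\alpha+f$ with the pairs $(\xi,\pt)$ and
$(H,\pt)$, and to $\alpha$ with the pair $(H,\xi)$. By Lemma
\ref{lem_input}(3), the three equations are
$$-p-4\langle f\rangle_\alpha=0,\qquad
-2\langle s,\pt\rangle_{\alpha+f}+2\langle f\rangle_\alpha=0,\qquad
8\langle s\rangle_\alpha+(4+p)\langle f\rangle_\alpha=0 .$$
Hence $\langle f\rangle_\alpha=\langle s,\pt\rangle_{\alpha+f}=c$ and
$\langle s\rangle_\alpha=c(c-1)/2$.

The only decompositions which contribute to $Q_{\beta+f}$ are
$\alpha+(\alpha+f)$ and its reverse. For a curve class $\gamma$ we have
$M_\alpha(\gamma)=\langle\gamma\rangle_\alpha\,\alpha$, while
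$M_\alpha(\pt)=0$. Therefore
$$Q_{\beta+f}(\gamma,\pt)
=2\langle\gamma\rangle_\alpha\langle s-f,\pt\rangle_{\alpha+f}
=2(c-1)\langle\gamma\rangle_\alpha .$$
So for the class $\beta+f=(2,-2)$ and the pairs $(f,\pt)$ and $(s,\pt)$,
equation \eqref{eq_WDVV} becomes
$$-4W+4I_{ff}+2c(c-1)=0,\qquad -2W+4(I_{sf}-2I_{\pt})+c(c-1)^2=0 .$$
Since $I_{sf}-2I_{\pt}=-I_{ff}$, eliminating $W$ gives
$I_{ff}=c(c-1)(c-2)/6$. Now \eqref{eq_N} proves part (2).
\end{proof}

\begin{remark}
For a general stable bundle with $c_2=c$, the numbers $c$ and $c(c-1)/2$ are
the classical counts of jumping lines of Barth \cite{Ba} and Hulek \cite{Hu}.
We need Proposition \ref{prop_GW} for negative $c$, where no stable bundle
exists.
\end{remark}

We can now prove the remaining statements of the introduction.

\begin{proof}[Proof of Theorem \ref{thm_cone}]
The set $\mathcal{C}(X_p)$ is invariant under positive scaling. It contains
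$\xi+hH$ for every $h>t_p$, by Example \ref{ex_split} if $p\in\{0,1,4\}$, and
by Theorem \ref{thm_existence} if $p\geq5$.

Conversely, let $a\xi+hH$ be the class of a standard form. The area of $(d,m)$
is $hd+am$, and by (G1) it is positive whenever $(d,m)$ has a nonzero
invariant. The class $f$ gives $a>0$. For $p=0$, $1$ and $4$, the classes
$(1,0)$, $(1,-1)$ and $(1,-2)$ respectively have nonzero invariants, by Lemma
\ref{lem_input} and Proposition \ref{prop_GW}. They give $h>t_p\,a$. If
$p\geq5$ is odd then $c\leq-1$, so $(1,-3)$ has a nonzero invariant. If
$p\geq8$ is even then $c\leq-2$, so $(2,-6)$ has a nonzero invariant. In both
cases $h>3a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
By \eqref{eq_ring} we have $\int(\xi+hH)^3=6h^2+2p$. Since $t_p\leq3$, part
(1) follows from Theorem \ref{thm_cone}.

For part (2), consider the bilinear form
$(\gamma,\gamma')\mapsto\int\gamma\gamma'(\xi+hH)$ on $H^2(X_p;\R)$. In the
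basis $H,\xi$, its matrix is
$$\begin{bmatrix}2&2h\\2h&2p\end{bmatrix},$$
with determinant $4(p-h^2)$. A compact K\"ahler manifold with $b_2=2$ has
$h^{2,0}=0$. So if $\xi+hH$ were a K\"ahler class, the Hodge index theorem
would make this determinant negative. If $h^2=p$ then the form is degenerate,
so multiplication by $\xi+hH$ is not injective on $H^2(X_p;\R)$.
\end{proof}

\section{Example: Toric sphere bundles}\label{sec_example}

To conclude, we spell out the results for the toric members of the family,
$$X_{k^2}=\PP(\OO\oplus\OO(k)),\qquad k\geq0 .$$
This variety has two invariant sections $S_+$ and $S_-$, with normal bundles
$\OO(k)$ and $\OO(-k)$. The class $a\xi+hH$ restricts to $(h\pm ka)H$ on
$S_\pm$, and the toric K\"ahler cone is given by $a>0$ and $h>ka$. By Theorem
\ref{thm_cone},
$$\mathcal{C}(X_{k^2})=\{a\xi+hH\mid a>0,\ h>\min(k,3)\,a\}.$$

For $k\leq2$ the variety is Fano, and the two cones agree. For $k=3$ they
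still agree. Here $c=-2$, and the invariant of a line in $S_-$ is
$\langle\ \rangle_{(1,-3)}=3$, which is the well-known degree one invariant of
the total space of $\OO(-3)$.

For $k\geq4$ the symplectic cone is strictly larger. A line in $S_-$ now has
negative Chern number, so it imposes no restriction. When $h=ka$, the moment
polytope degenerates to that of the weighted projective space
$\CP^3_{(1,1,1,k)}$, and the toric K\"ahler forms collapse $S_-$ to its
singular point. Nevertheless the class $\xi+kH$ contains a standard symplectic
form on the smooth manifold $X_{k^2}$. The dual class of $S_-$ is
$\frac12(\xi-kH)$, and
$$(\xi-kH)(\xi+kH)=0$$
exhibits the failure of the hard Lefschetz property for this form. The
standard forms continue through the range $3a<h<ka$, where the lines in $S_-$
have negative area, and they stop only at the anticanonical ray.

\end{document}
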